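# A short proof of the Plancherel formula for GL_n(F)\GL_n(E)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Beuzart-Plessis's explicit Plancherel formula for $\mathrm{GL}_n(F)\backslash \mathrm{GL}_n(E)$, with all constants, over every local field of characteristic zero. The hard step of the original proof is a long computation of residues of singular distributions on the tempered dual. We replace it by Frobenius reciprocity on the centralizer of a Langlands parameter.

## 1. Introduction

### 1.1. Notation

Let $E/F$ be a quadratic extension of local fields of characteristic zero. Put $G=\mathrm{GL}_n(E)$, $H=\mathrm{GL}_n(F)$ and $Y=H\backslash G$. Let $K$ be the standard maximal compact subgroup of $G$. Embed $G_j=\mathrm{GL}_j$ in the upper left corner of $G_n$, and let $N_j$ be its upper unipotent subgroup. Write $N=N_n$ and $P$ for the mirabolic subgroup, so that $N\backslash P=N_{n-1}\backslash G_{n-1}$.

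Let $q$ be the residual cardinality of $F$, with $q=e^{1/2}$ if $F=\mathbb R$. Fix $\varpi\in F$ with $|\varpi|=q^{-1}$. Fix a nontrivial character $\psi'$ of $F$ and $\tau\in E^\times$ of trace zero, and set
$$\psi(z)=\psi'\big((-1)^n\operatorname{Tr}(\tau z)\big),\qquad \kappa=|\tau|_E^{n(n-1)/4},\qquad \lambda=\epsilon(\tfrac12,\eta_{E/F},\psi').$$
Additive characters are evaluated on $u\in N$ through $\sum u_{i,i+1}$. The measures on $F$ and $E$ are self-dual for $\psi'$ and $\psi'\circ\operatorname{Tr}$. On $G_j$ we use $|\det g|^{-j}\prod dg_{ab}$, and on $N_j$ we use $\prod du_{ab}$.

Let $\mathcal T$ be the tempered dual of $G$, identified with the set of tempered parameters of $\operatorname{Res}_{E/F}\mathrm{GL}_n$. For $W,W'$ in the $\psi$-Whittaker model $\mathcal W(\pi)$ of $\pi\in\mathcal T$, put
$$(W,W')=\int_{N_E\backslash P_E}W\overline{W'},\qquad \beta(W)=\int_{N_F\backslash P_F}W,\qquad \widetilde W(g)=W(w_n{}^tg^{-1}),$$
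where $w_n$ is the antidiagonal permutation matrix. For functions on $G$ put
$$\varphi_f(g)=\int_Hf(hg)\,dh,\qquad (f_1,f_2)_\pi=\sum_W\beta(\pi(f_1)W)\,\overline{\beta(\pi(f_2)W)}.$$
Sums over $W$ always run over an orthonormal basis of $\mathcal W(\pi)$ adapted to the $K$-types. Every Schwartz function on $Y$ is $\varphi_f$ for some Schwartz function $f$ on $G$.

Let $\mathcal T_U$ be the set of tempered parameters (equivalently, $L$-packets) of the quasi-split group $U(n)$. Let $BC:\mathcal T_U\to\mathcal T$ be stable base change for odd $n$ and unstable base change for even $n$. We take the Weil–Deligne groups $W'_F,W'_E$ with the factor $SU(2)$ in the $p$-adic case.

For $\sigma\in\mathcal T_U$, the representation of $W'_E$ attached to $BC(\sigma)$ has the form
$$\bigoplus_{i=1}^r(\rho_i\oplus\rho_i^*)\oplus\rho'_1\oplus\dots\oplus\rho'_b .$$
Here $*$ is the conjugate dual, all summands are irreducible, and the $\rho'_j$ are distinct and conjugate-orthogonal. Replacing $\rho_i$ by $\rho_i|\cdot|^{x_i}$ identifies a neighbourhood of $\sigma$ with a neighbourhood of $0$ in $(i\mathbb R)^r/\mathfrak W$. The group $\mathfrak W$ consists of the signed permutations fixing $(\rho_1,\dots,\rho_r)$, a sign change acting by $*$. In this chart define
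$$d^\circ\sigma=\frac1{2^b|\mathfrak W|}\prod_{i=1}^r\frac{\log q}{2\pi}\,|dx_i|. \tag{1}$$

This is the measure $d\sigma/|S_\sigma|$ of [BP]. Indeed $|S_\sigma|=2^b\prod 2\dim\rho_i$, while $d\sigma$ is normalized by central characters on $(F^\times)^r$, whose coordinates are $2x_i\dim\rho_i$.

For $\pi\in\mathcal T$ with parameter $\bigoplus\rho_i$ we define a chart $x\mapsto\pi_x$ and a measure $d^\circ\pi$ in the same way, with $b=0$ and ordinary permutations. A function on $\mathcal T$ is *smooth* if it is smooth in $x$ in every chart.

Gamma factors over $F$ are taken with respect to $\psi'$. For a parameter $\vartheta$ of either group, put $\gamma^*(\vartheta)=\lim_{s\to0}(s\log q)^{-e}\gamma(s,\vartheta,\mathrm{Ad})$, where $e$ is the order of vanishing at $0$. Finally let
$$d\nu(\sigma)=|\gamma^*(\sigma)|\,d^\circ\sigma=\frac{|\gamma^*(0,\sigma,\mathrm{Ad},\psi')|}{|S_\sigma|}\,d\sigma .$$

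### 1.2. The theorem

**Theorem** (Beuzart-Plessis [BP, Theorems 2 and 4.2.2]).

(a) *Let $\sigma\in\mathcal T_U$ and $\pi=BC(\sigma)$. Then $\beta$ is nonzero and $H$-invariant on $\mathcal W(\pi)$. For Schwartz functions, $(f_1,f_2)_\pi$ depends only on $\varphi_{f_1}$ and $\varphi_{f_2}$. Moreover $\beta(\widetilde W)=c_1(\pi)\beta(W)$ for a sign $c_1(\pi)$, and*
$$c_1(\pi)\,\lambda^{-n(n+1)/2}\,\omega_\pi(\tau)^{1-n}\,\gamma^*(\sigma)=|\gamma^*(\sigma)|.$$

(b) *For all $f_1,f_2$ in the Harish-Chandra Schwartz space $\mathcal C(G)$, and in particular for all Schwartz functions,*
$$\int_Y\varphi_{f_1}\overline{\varphi_{f_2}}=\int_{\mathcal T_U}(f_1,f_2)_{BC(\sigma)}\,d\nu(\sigma),$$
*and the right side converges absolutely.*

### 1.3. Previous work, and what is new

The only earlier proof I know is the original one. It unfolds $\int_Hf$ to a period of a Whittaker function, applies the Asai functional equation, and computes a spectral limit [BP, §§3.1–3.4]. That computation uses multidimensional principal values, three families of rational function identities, and an explicit matching of constants.

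It remains the method in use. Duhamel [Du] adapts the approach to linear periods, Beuzart-Plessis [BP3] invokes the computation for classical groups, and Takanashi [Ta] carries out a similar analysis for $G_2$. Coutens [Co] uses the theorem as an input.

We keep Beuzart-Plessis's overall strategy and simplify the proof in four ways.

1. **The spectral limit is Frobenius reciprocity** (§§3–4). This is the main new point. Locally, the two spectral measures are Haar measures on compact centralizers $D\subset C$, up to smooth factors. The singular part of $\gamma(s,\pi,\mathrm{As})^{-1}$ is the character of the ring of polynomials on a space of bilinear forms. Dilating the test function inverts the discriminant, and the resulting ring is $\mathbb C[D_{\mathbb C}\backslash C_{\mathbb C}]$. No residue is computed.
2. **One Fourier inversion lemma** gives both Whittaker inversion and unfolding (§5), without regularized integrals.
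3. **Invariance of $\beta$ is an output.** In [BP] it is imported from work of Harinck, Matringe, Ok, Offen and Kemarsky. Here it follows from positivity, which [BP] uses to fix the phase.
4. **No estimates uniform in the spectrum are needed.** We work with compact spectral support and finish with Fatou's lemma. This uses the classical description of the Fourier transform of $\mathcal C(G)$, and replaces the archimedean gamma factor bounds and the appendix of [BP].

No result of [BP] is used. We do not revisit its applications.

Several ideas come from elsewhere. The polynomial rings of §3 are those behind the Cauchy and Littlewood identities [Ma, Ch. I]. Unramified Plancherel densities are commonly read as characters of symmetric algebras against Haar measure; see [BZSV, §9]. Lemma 3 is a local form of the Piatetski-Shapiro–Shalika expansion, and its two cases are variants of [LM, Lemma 4.4] and [BP, Proposition 4.3.1].

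## 2. Quoted results

Let $\delta$ be the modular character of the Borel subgroup of $G$. Let $\|g\|$ be the maximum of $1$ and the absolute values of the entries of $g^{\pm1}$. Put $\ell(g)=1+\log\|g\|$, and let $\Xi$ be Harish-Chandra's function.

**(A) Harish-Chandra's theory** [HC1, HC2, Ar, Wa]. The space $\mathcal C(G)$ is a topological convolution algebra. Its elements and their derivatives are $O(\Xi\ell^{-d})$ for all $d$. For each $d'$ there is $d$ such that, for diagonal $a$,
$$\int_{N_E}(\Xi\ell^{-d})(ua)\,du\ll\delta(a)^{1/2}\ell(a)^{-d'}. \tag{2}$$
The map $f\mapsto(\pi(f))_\pi$ is a topological isomorphism onto the space of Schwartz operator fields on $\mathcal T$, and
$$f(g)=\int_{\mathcal T}\operatorname{tr}\big(\pi(g^{-1})\pi(f)\big)\,d\mu(\pi).$$

Let $\mathcal C_c$ consist of the two-sided $K$-finite $f\in\mathcal C(G)$ for which $\pi\mapsto\pi(f)$ has compact support. We use these consequences of the isomorphism.

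- $\mathcal C_c$ is a dense $*$-subalgebra.
- For $K$-finite $f\in\mathcal C(G)$ and $\alpha\in C_c^\infty(\mathcal T)$, there is $\alpha f\in\mathcal C_c$ with $\pi(\alpha f)=\alpha(\pi)\pi(f)$.
- Hence, for a given $\pi$, the orthogonal projection onto any $K$-finite line is $\pi(f)$ for some $f\in\mathcal C_c$.

**(B) The Plancherel measure of $\mathrm{GL}_n$.** We have
$$d\mu(\pi)=\lambda^{-n^2}\omega_\pi(-1)^{n-1}\gamma^*(\pi)\,d^\circ\pi. \tag{3}$$
To check the normalization, let $\pi$ be induced from discrete series $\pi_i$ of $\mathrm{GL}_{n_i}(E)$. Write $\gamma_E$ for factors over $E$ relative to $\psi'\circ\operatorname{Tr}$, and $\gamma_E'$ for their $s$-derivatives. In the chart at $\pi$, the measure $|\mathfrak W|\,d\mu$ is the product of:

- the dual Haar measures $n_i\gamma_E'(0,1)\,|dx_i|/2\pi$ on central characters;
- the formal degrees $\omega_{\pi_i}(-1)^{n_i-1}\gamma'_E(0,\pi_i\times\pi_i^\vee)/(n_i\gamma_E'(0,1))$, from [HII, Theorem 3.1] and [ILM, Theorem 2.1];
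- the factor $\prod_{i\ne j}\omega_{\pi_i}(-1)^{n_j}\gamma_E(x_i-x_j,\pi_i\times\pi_j^\vee)$, from [Sh], or [HC2] if $E=\mathbb C$.

Since $\gamma_E(s,\pi\times\pi^\vee)=\lambda^{-n^2}\gamma(s,\pi,\mathrm{Ad})$, this is (3).

**(C) Whittaker functions.** The inner product $(W,W')$ is $G$-invariant [Be, Ba]. For $g\in N_EaK$ with $a$ diagonal, put
$$\xi_\epsilon(g)=\delta(a)^{1/2}\|a\|^\epsilon\prod_{i<n}(1+|a_i/a_{i+1}|)^{-1/\epsilon}.$$
Realize the $\pi_x$ on a fixed space. The Jacquet integral gives isomorphisms $e\mapsto W_{e,x}$ onto $\mathcal W(\pi_x)$, holomorphic in $x$. For every $\epsilon>0$, the function $W_{e,x}$ and its $x$-derivatives are $O(\xi_\epsilon)$, locally uniformly for imaginary $x$ and continuously in $e$. This is the usual gauge estimate; for families see [BP2, §§2.5–2.7], and use Cauchy's formula for the derivatives.

Put $t_i=|a_i/a_{i+1}|$, with $a_{n+1}=1$. Then $|\det a|=\prod t_i^{\,i}$. So for $s>0$ and small $\epsilon$, the function $\delta^{-1/2}\xi_\epsilon$ and its square are integrable against $|\det|^s$ on the diagonal torus of $G_j$, $j<n$. The same holds for $j=n$ after inserting a rapidly decreasing function of $a_n$. Since $\delta^{1/2}$ restricts to the modular character for $H$, this dominates the integrals defining $(W,W')$, $\beta(W)$ and
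$$Z(s,W,\phi)=\int_{N_F\backslash H}W(h)\phi(e_nh)|\det h|^s\,dh\qquad(s>0,\ \phi\in\mathcal S(F^n)).$$
Here $e_j=(0,\dots,0,1)$ has length $j$. The same bounds hold for $\widetilde W$.

**(D) The Asai functional equation** (Flicker, Kable; in this form [BP2, Theorem 1]). Let $\hat\phi$ be the $\psi'$-Fourier transform. For $W\in\mathcal W(\pi)$ and $0<s<1$,
$$Z(s,W,\phi)=\kappa^{1-2s}\lambda^{n(n-1)/2}\,\omega_\pi(\tau)^{1-n}\,\frac{Z(1-s,\widetilde W,\hat\phi)}{\gamma(s,\pi,\mathrm{As})}. \tag{4}$$
By part (iii) of the same theorem, $Z(1,\cdot,\cdot)$ is not identically zero on $\mathcal W(\pi)\times\mathcal S(F^n)$.

**(E) Parameters** [GGP, §§3, 4, 7, 8]. Let $\pi\in\mathcal T$ correspond to the unitary representation $\rho$ of $W'_E$ on $\mathbb C^n$, and let $\mathcal A$ be the commutant of $\rho$. The centralizer of the parameter is $\mathcal A^\times$. Its maximal compact subgroup $C=\mathcal A\cap U(\mathbb C^n)$ is a product of unitary groups.

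Let $\mathcal B$ be the space of invariant linear forms on $\mathrm{As}\circ\pi=\mathbb C^n\otimes\mathbb C^n$. Fix $\jmath\in W_F\setminus W_E$. In the standard model, $a\in\mathcal A^\times$ acts by $a\otimes a$, and $\mathcal B$ consists of the bilinear forms with
$$B(\rho(w)x,\rho(\jmath w\jmath^{-1})y)=B(x,y),\qquad B(y,x)=B(x,\rho(\jmath^2)y).$$
For $a\in\mathcal A$ write $B\circ a=B(a\,\cdot,a\,\cdot)$.

By Schur's lemma, $\mathcal B$ is a direct sum of spaces of rectangular, symmetric and alternating matrices. These come respectively from pairs of constituents $\rho_i\not\simeq\rho_i^*$, conjugate-orthogonal constituents, and conjugate-symplectic constituents. So the forms of maximal rank make up one dense $\mathcal A^\times$-orbit.

The map $BC$ is injective, and $\pi$ lies in its image exactly when $\mathcal B$ contains a nondegenerate form $B$. If $\pi=BC(\sigma)$, then $\omega_\pi$ is trivial on $F^\times$, and the stabilizer $D_{\mathbb C}$ of $B$ is the centralizer of $\sigma$. It is a product of general linear, orthogonal and symplectic groups. We choose $B$ so that $D=D_{\mathbb C}\cap C$ is maximal compact in $D_{\mathbb C}$. Finally, as representations of ${}^LU(n)$,
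$$\mathrm{Ad}_G\circ BC\simeq\mathrm{Ad}_U\oplus(\mathrm{As}\circ BC). \tag{5}$$

## 3. A limit formula on a compact group

Keep the notation of (E). Compact groups carry Haar measures of mass one, and $\det(c)$ is the determinant on $\mathbb C^n$.

**Lemma 1.** *Let $\Phi_s$, $0\le s\le s_0$, be class functions on $C$ whose restrictions $\Phi_s(t)$ to a maximal torus are smooth in $(s,t)$. Then*
$$\lim_{k\to\infty}\ \lim_{s\to0^+}\int_C\frac{\Phi_s(c)\det(c)^{-2k}}{\det(1-q^{-s}c\mid\mathcal B^*)}\,dc$$
*equals $\int_D\Phi_0$ if $\mathcal B$ contains a nondegenerate form, and equals $0$ otherwise.*

*Proof.* First let $\Phi_s=\overline{\chi_\Lambda}$, where $\Lambda$ is an irreducible representation of $C$. We have
$$\det(1-q^{-s}c\mid\mathcal B^*)^{-1}=\sum_{j\ge0}q^{-js}\operatorname{tr}(c\mid\operatorname{Sym}^j\mathcal B^*).$$
So the integral is nonnegative. As $s\to0^+$ it increases to the multiplicity $m_k(\Lambda)$ of $\Lambda$ in $\mathbb C[\mathcal B]\otimes\det^{-2k}$. Restriction to the dense orbit embeds $\mathbb C[\mathcal B]$ in $\mathbb C[\mathcal A^\times]$, so
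$$m_k(\Lambda)\le\dim\Lambda. \tag{6}$$

Suppose a nondegenerate form exists. The discriminant $\Delta(B)=\det B$ satisfies $\Delta(B\circ a)=\det(a)^2\Delta(B)$. Hence $\mathbb C[\mathcal B]\otimes\det^{-2k}\simeq\Delta^{-k}\mathbb C[\mathcal B]$. These spaces increase with $k$, and their union is
$$\mathbb C[\mathcal B][\Delta^{-1}]=\mathbb C[D_{\mathbb C}\backslash\mathcal A^\times].$$
By Frobenius reciprocity, $m_k(\Lambda)\to\dim(\Lambda^\vee)^D=\int_D\overline{\chi_\Lambda}$.

Suppose instead that every form is degenerate. Take $k$ so large that the matrix coefficients of $\Lambda\otimes\det^{2k-1}$ are polynomials on $\mathcal A$. Let $Q\in\mathbb C[\mathcal B]$ lie in a copy of $\Lambda\otimes\det^{2k}$, and let $B\in\mathcal B$. Then the polynomial $a\mapsto Q(B\circ a)$ on $\mathcal A$ is divisible by $\det a$. The left and right radicals of $B$ coincide and are $\rho$-stable. So the orthogonal projection $a$ with this kernel lies in $\mathcal A$, is singular, and satisfies $B\circ a=B$. Thus $Q(B)=0$, and $m_k(\Lambda)=0$.

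In general, expand $\Phi_s=\sum_\Lambda a_\Lambda(s)\overline{\chi_\Lambda}$. By Weyl's formulas, the $a_\Lambda(s)$ are Fourier coefficients of the product of $\Phi_s$ with a Weyl denominator on the torus. They are therefore continuous in $s$, and $\sum_\Lambda\dim\Lambda\,\sup_s|a_\Lambda(s)|<\infty$. By (6), both limits may be taken term by term. ∎

## 4. The spectral limit

Let $\vartheta$ be a tempered parameter of either group, and let $C_\vartheta$ be a maximal compact subgroup of its centralizer. For $c=q^{-X}$ with $X\in\operatorname{Lie}C_\vartheta$ small, put $\vartheta_c(w)=|w|^X\vartheta(w)$. On a maximal torus $T$ this is the chart of §1.1. So a neighbourhood of $\vartheta$ is a neighbourhood of $1$ in $C_\vartheta$, modulo conjugation.

The index of $T$ in its normalizer is $r!$ for a compact unitary group of rank $r$. It is $2^rr!$ for $Sp(2r)$ and $O(2r)$, and $2\cdot2^rr!$ for $O(2r+1)$. Hence (1) says that
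$$d^\circ\vartheta=\frac{dt}{[\operatorname{Norm}_{C_\vartheta}(T):T]}. \tag{7}$$

The gamma factor of an irreducible unitary representation of $W'_F$ is holomorphic at $0$. It is nonzero there, except for the trivial representation, where it has a simple zero. Let $R$ be $\mathrm{Ad}$ or $\mathrm{As}$, and let $R^\vartheta$ be the space of invariants of $R\circ\vartheta$. Decomposing $R$ under $W'_F\times T$ gives
$$\gamma(s,\vartheta_c,R)=\det(1-q^{-s}c\mid R^\vartheta)\;u_R(s,c). \tag{8}$$
Here $u_R$ is a class function of $c$, and on $T$ it is smooth and nonvanishing near $(s,c)=(0,1)$.

For $R=\mathrm{Ad}$, the space $R^\vartheta$ is the complexified Lie algebra of $C_\vartheta$. So $\gamma^*(\vartheta_c)$ is $u_{\mathrm{Ad}}(0,c)$ times the product of the nonzero eigenvalues of $1-\mathrm{Ad}(c)$ on this Lie algebra. That product is positive, and at regular points it is the Jacobian in Weyl's integration formula. With (7), this gives
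$$\int\Phi\,\gamma^*\,d^\circ=\int_{C_\vartheta}\Phi(\vartheta_c)\,u_{\mathrm{Ad}}(0,c)\,dc \tag{9}$$
for $\Phi$ supported near $\vartheta$. The integrand on the right is extended by zero away from $1$. We also see that $\gamma^*/|\gamma^*|$ is continuous, and that $\nu$ is a Radon measure of full support.

**Proposition 2.** *Let $\Phi_s(\pi)$ be smooth and compactly supported on $[0,\frac12]\times\mathcal T$. Then*
$$\lim_{k\to\infty}\lim_{s\to0^+}\int_{\mathcal T}\Phi_s(\pi)\,\omega_\pi(\varpi)^{-k}\,\frac{\gamma^*(\pi)}{\gamma(s,\pi,\mathrm{As})}\,d^\circ\pi=\int_{\mathcal T_U}\Phi_0(BC(\sigma))\,\gamma^*(\sigma)\,d^\circ\sigma .$$

*Proof.* By a partition of unity, we may assume that all $\Phi_s$ are supported in a small neighbourhood $\Omega=\{\pi_c:\|X\|<\epsilon\}$ of some $\pi$. We use the notation of (E) for $\pi$.

We first determine $BC^{-1}(\Omega)$. For small $X$, the invariant forms on $\mathrm{As}\circ\pi_c$ are the elements of $\mathcal B$ killed by $X$. So if $\pi$ is not a base change, then $BC^{-1}(\Omega)$ is empty. If $\pi=BC(\sigma)$ and $\pi_c$ is a base change, then $X$ generates a relatively compact subgroup of a conjugate of $D_{\mathbb C}$. Hence $X$ is conjugate into $\operatorname{Lie}D$. Since $BC(\sigma_c)=\pi_c$ for $c\in D$, we get
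$$BC^{-1}(\Omega)=\{\sigma_c:X\in\operatorname{Lie}D,\ \|X\|<\epsilon\}. \tag{10}$$

As $|\varpi|_E=q^{-2}$, we have $\omega_{\pi_c}(\varpi)=\omega_\pi(\varpi)\det(c)^2$. Also $\mathrm{As}^\pi\simeq\mathcal B^*$. By (8) and (9), the integral on the left equals
$$\omega_\pi(\varpi)^{-k}\int_C\Phi_s(\pi_c)\,\frac{u_{\mathrm{Ad}_G}(0,c)}{u_{\mathrm{As}}(s,c)}\cdot\frac{\det(c)^{-2k}}{\det(1-q^{-s}c\mid\mathcal B^*)}\,dc.$$

Apply Lemma 1. If $\pi$ is not a base change, the limit is $0$, as required. If $\pi=BC(\sigma)$, then $\omega_\pi(\varpi)=1$, and $u_{\mathrm{Ad}_G}/u_{\mathrm{As}}=u_{\mathrm{Ad}_U}$ on $D$ by (5). The limit is then
$$\int_D\Phi_0(BC(\sigma_c))\,u_{\mathrm{Ad}_U}(0,c)\,dc.$$
By (10) and by (9) for $U(n)$, this is the right side. ∎

## 5. Fourier inversion

Over any local field $L_0$, our measures satisfy
$$\int_{N_j\backslash G_j}\Psi(h)\,|\det h|\,dh=\int_{L_0^j}\int_{N_{j-1}\backslash G_{j-1}}\Psi(h'h_v)\,dh'\,dv, \tag{11}$$
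where $h_v\in G_j(L_0)$ is any matrix with last row $v\neq0$.

We treat two cases together.

- *Field case:* $L_0=F$, $L=E$ and $\psi_L=\overline\psi$.
- *Split case:* $L_0=E$, embedded diagonally in $L=E\times E$, and $\psi_L(z,z')=\psi(z-z')$.

Give $L/L_0$ the measure dual to that of $L_0$ under the pairing $\psi_L(xz)$. In the field case this is $|\tau|_E^{1/2}$ times the quotient measure. In the split case it is $|\tau|_E$ times the measure of $E$. The induced measure $d'u$ on $N(L_0)\backslash N(L)$ is thus $\kappa\,du$ in the field case and $\kappa^2du$ in the split case.

A continuous, left $(N(L),\psi_L)$-equivariant function on $G_n(L)$ is *tempered* if it is $O(\xi_\epsilon)$, respectively $O(\xi_\epsilon\otimes\xi_\epsilon)$, for every $\epsilon>0$.

**Lemma 3.** *Let $W$ be tempered. Let $\varphi$ be a continuous function on $G_n(L_0)\backslash G_n(L)$ such that $u\mapsto\sup_{g\in\Omega}|\varphi(ug)|$ is integrable on $N(L_0)\backslash N(L)$ for every compact $\Omega$. Then the following two identities, each asserted for all $g$, are equivalent:*
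$$\varphi(g)=\int_{N(L_0)\backslash P(L_0)}W(pg)\,dp,\qquad\quad W(g)=\int_{N(L_0)\backslash N(L)}\varphi(ug)\overline{\psi_L(u)}\,d'u.$$

*Proof.* For $0\le j<n$, let $N^j\subset N$ consist of the matrices whose upper left block of size $j+1$ is the identity. Put
$$\varphi_j(g)=\int_{N^j(L_0)\backslash N^j(L)}\varphi(ug)\overline{\psi_L(u)}\,d'u,\qquad W_j(g)=\int_{N_j(L_0)\backslash G_j(L_0)}W(hg)|\det h|^{j+1-n}dh.$$
The two identities are $\varphi_{n-1}=W_{n-1}$ and $\varphi_0=W_0$.

These integrals converge absolutely and are continuous in $g$. For $\varphi_j$, write $N=N^j\rtimes N_{j+1}$ and enlarge $\Omega$; Fubini's theorem then transfers the hypothesis from $N$ to $N^j$. For $W_j$, use (C): the modular characters for $G_n$ and $G_j$ differ by $|\det|^{n-j}$, which leaves the positive power $|\det|^1$.

Fix $j\ge1$ and $g$. For a column $z\in L^j$, let $u(z)$ be the unipotent matrix with $z$ above the diagonal in column $j+1$. Conjugating the variable in $\varphi_{j-1}(h_vg)$ by $h_v$ gives
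$$|\det h_v|^{j-n}\varphi_{j-1}(h_vg)=\int_{(L/L_0)^j}\varphi_j(u(z)g)\,\overline{\psi_L(vz)}\,dz.$$
On the other hand, $W(hu(z)g)=\psi_L(e_jhz)W(hg)$ for $h\in G_j(L_0)$. So (11) gives
$$W_j(u(z)g)=\int_{L_0^j}|\det h_v|^{j-n}W_{j-1}(h_vg)\,\psi_L(vz)\,dv.$$
Both integrals converge absolutely, and all four functions are continuous in $z$ or in $v\ne0$. By Fourier inversion, $\varphi_j=W_j$ if and only if $\varphi_{j-1}=W_{j-1}$. ∎

For $f\in\mathcal C_c$ and $\pi\in\mathcal T$, define the finite sums
$$W_{f,\pi}(g,g')=\sum_W(\pi(f)W)(g)\overline{W(g')},\qquad V_{f,\pi}=\sum_W\overline{\beta(W)}\,\pi(f)W\in\mathcal W(\pi).$$
Let $W_f$ and $V_f$ be their integrals against $d\mu(\pi)$.

These sums are smooth in $\pi$. Indeed, by Schur's lemma the Jacquet integral multiplies inner products by a scalar $c(x)>0$, which is smooth by (C). So, for a fixed finite orthonormal set $(\mathbf e_i)$,
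$$W_{f,\pi_x}=c(x)^{-1}\sum_{i,j}(\pi_x(f)\mathbf e_i,\mathbf e_j)\,W_{\mathbf e_j,x}\otimes\overline{W_{\mathbf e_i,x}}.$$
It follows from (C) that $W_f$ is tempered, that $V_{f,\pi}=O(\xi_\epsilon)$ uniformly in $\pi$, and that $Z(1-s,\widetilde V_{f,\pi},\hat\phi)$ is smooth and compactly supported on $[0,\frac12]\times\mathcal T$.

**Proposition 4.** *The form $f\mapsto\int_Hf$ converges absolutely and is continuous on $\mathcal C(G)$. For $f\in\mathcal C_c$, the function $V_f$ is integrable on $N_F\backslash H$, and*
$$\int_Hf=\kappa^{-1}\int_{N_F\backslash H}V_f .$$

*Proof.* By (2), for diagonal $a',a$ we have
$$\int_{N_E}(\Xi\ell^{-d})(a'^{-1}ua)\,du\ll\delta(a'a)^{1/2}\ell(a'^{-1}a)^{-d'}.$$
For large $d$, the Iwasawa decomposition of $H$ then gives
$$\int_{N_F\backslash H}\int_{N_E}(\Xi\ell^{-d})(h^{-1}ua)\,du\,dh\ll\delta(a)^{1/2}. \tag{12}$$
Translation by a compact set changes $\Xi\ell^{-d}$ by a bounded factor. So the case $a=1$ shows that $\Xi\ell^{-d}$ is integrable on $H$, which is the first assertion. It also shows that $\varphi_f$ satisfies the hypothesis of Lemma 3.

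Let $f\in\mathcal C_c$. By invariance of the inner product and (A),
$$\int_{N_E\backslash P_E}W_f(pg,pg')\,dp=\int_{\mathcal T}\operatorname{tr}\big(\pi(g'^{-1}g)\pi(f)\big)d\mu(\pi)=f(g^{-1}g').$$
The split case of Lemma 3 applies by (2), and gives
$$W_f(g,g')=\kappa^2\int_{N_E}f(g^{-1}ug')\psi(u)\,du .$$
Consequently
$$\kappa\int_{N_F\backslash N_E}\varphi_f(ug)\psi(u)\,du=\kappa^{-1}\int_{N_F\backslash H}W_f(h,g)\,dh. \tag{13}$$

By (12), $\int_{N_F\backslash H}|W_f(h,g)|\,dh\ll\delta(a)^{1/2}$ for $g\in N_EaK$. This bound improves to $O(\xi_\epsilon)$ by the usual argument. In the $p$-adic case, right invariance under an open subgroup forces $W_f(h,g)=0$ once some $|a_i/a_{i+1}|$ is large. In the archimedean case, differentiation along the simple root groups produces arbitrary powers of $|a_i/a_{i+1}|$, and (12) applies to all derivatives of $f$.

So (13) is tempered, and $W_f$ is integrable on $(N_F\backslash H)\times(N_F\backslash P_F)$. The field case of Lemma 3 and Fubini's theorem give
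$$\varphi_f(1)=\kappa^{-1}\int_{N_F\backslash P_F}\int_{N_F\backslash H}W_f(h,p)\,dh\,dp=\kappa^{-1}\int_{N_F\backslash H}V_f.\qquad∎$$

## 6. Proof of the theorem

In integrals over $\mathcal T_U$ we write $\pi=BC(\sigma)$.

**Step 1: a spectral expansion.** Let $f\in\mathcal C_c$ and $\phi\in\mathcal S(F^n)$, and put $\phi_k(v)=\phi(\varpi^kv)$. By Proposition 4 and dominated convergence,
$$\phi(0)\int_Hf=\kappa^{-1}\lim_{k\to\infty}\lim_{s\to0^+}Z(s,V_f,\phi_k).$$
For the inner limit we used $|\det h|^s\le1+|\det h|$. For $s>0$, Fubini's theorem and a central change of variable give
$$Z(s,V_f,\phi_k)=q^{kns}\int_{\mathcal T}\omega_\pi(\varpi)^{-k}Z(s,V_{f,\pi},\phi)\,d\mu(\pi).$$
Insert (3) and (4), and apply Proposition 2 to $\Phi_s(\pi)=\omega_\pi(-\tau)^{1-n}Z(1-s,\widetilde V_{f,\pi},\hat\phi)$. The factors $\kappa$ cancel, and $\omega_\pi(-1)=1$ on the image of $BC$. We obtain
$$\phi(0)\int_Hf=\int_{\mathcal T_U}\zeta(\sigma)Z(1,\widetilde V_{f,\pi},\hat\phi)\,d\nu(\sigma),\qquad\zeta(\sigma)=\lambda^{-n(n+1)/2}\omega_\pi(\tau)^{1-n}\frac{\gamma^*(\sigma)}{|\gamma^*(\sigma)|}.$$
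The integrand is continuous, and $|\zeta|=1$.

Now take $f=f_1*f_2^*$, where $f_i\in\mathcal C_c$ and $f_2^*(g)=\overline{f_2(g^{-1})}$. Then $\int_Hf=\int_Y\varphi_{f_1}\overline{\varphi_{f_2}}$ and $V_{f,\pi}=\sum_W\overline{\beta(\pi(f_2)W)}\,\pi(f_1)W$. Writing $\beta_\phi(W)=\zeta(\sigma)Z(1,\widetilde W,\hat\phi)$, we get
$$\phi(0)\int_Y\varphi_{f_1}\overline{\varphi_{f_2}}=\int_{\mathcal T_U}\sum_W\beta_\phi(\pi(f_1)W)\,\overline{\beta(\pi(f_2)W)}\,d\nu(\sigma). \tag{14}$$

**Step 2: positivity gives $\beta_\phi=\phi(0)\beta$.** Denote right translation by $h\cdot W$. By (11),
$$Z(1,W,\phi)=\int_{F^n}\beta(h_v\cdot W)\,\phi(v)\,dv, \tag{15}$$
and likewise for $\widetilde W$. In particular $\beta\neq0$ on $\mathcal W(\pi)$, by (D).

Suppose $\phi(0)\ge0$, and take $f_1=f_2=\alpha f$ in (14). The left side is nonnegative. Let the support of $\alpha$ shrink to a given $\pi=BC(\sigma)$. By (10), the support of $\alpha\circ BC$ shrinks to $\sigma$. Since $\nu$ has full support, continuity gives
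$$\sum_W\beta_\phi(\pi(f)W)\overline{\beta(\pi(f)W)}\ge0 .$$
Choosing $\pi(f)$ to be a projection of rank one, we find $\beta_\phi(W)\overline{\beta(W)}\ge0$ for all $K$-finite $W$, and hence for all $W$.

Adding arbitrary elements of $\ker\beta$ to a vector $W$ with $\beta(W)=1$ shows that $\beta_\phi$ vanishes on $\ker\beta$. So $\beta_\phi$ is a nonnegative multiple of $\beta$. If $\phi(0)=0$, this applies to both $\pm\phi$, and so $\beta_\phi=0$. By linearity there is $t\ge0$ with $\beta_\phi=t\,\phi(0)\beta$ for all $\phi$. Since $\phi(0)=\int\hat\phi$, formula (15) turns this into
$$\zeta(\sigma)\,\beta(h\cdot\widetilde W)=t\,\beta(W)\qquad(h\in H). \tag{16}$$

Let $g\mapsto\bar g$ be Galois conjugation. We have $\widetilde W\in\mathcal W(\pi^\vee,\psi^{-1})$, $\pi\simeq\pi^*$ and $\psi(\bar z)=\psi(z)^{-1}$. So $W^\natural(g)=\widetilde W(\bar g)$ defines a linear involution of $\mathcal W(\pi)$, and $\beta(W^\natural)=\beta(\widetilde W)$. By (16) with $h=1$, the nonzero form $\beta$ is an eigenvector of this involution with eigenvalue $t/\zeta(\sigma)$. Therefore
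$$t=1,\qquad \zeta(\sigma)=\pm1,\qquad \beta(\widetilde W)=\zeta(\sigma)\beta(W).$$
Thus $c_1(\pi)=\zeta(\sigma)$, which is the phase identity in (a).

Since $h\cdot\widetilde W=({}^th^{-1}\cdot W)^\sim$, formula (16) now says that $\beta$ is $H$-invariant. For a Schwartz function $f$ we therefore have
$$\beta(\pi(f)W)=\int_Y\varphi_f(g)\,\beta(g\cdot W)\,dg,$$
which depends only on $\varphi_f$. This proves (a). With $\phi(0)=1$, formula (14) is (b) for $f_1,f_2\in\mathcal C_c$.

**Step 3: density.** The number $\|f\|_\pi=(f,f)_\pi^{1/2}$ is the Hilbert norm of the linear form $\beta\circ\pi(f)$. It is a continuous seminorm on $\mathcal C(G)$. In the $p$-adic case this follows from admissibility. In the archimedean case, $|\beta(W)|$ is bounded by the norms of finitely many derivatives of $W$. So $\|f\|_\pi$ is bounded by the operator norms $\|\pi(f')\|$ for finitely many left derivatives $f'$ of $f$.

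The seminorm $\|\varphi_f\|_{L^2(Y)}=(\int_Hf*f^*)^{1/2}$ is also continuous, by Proposition 4. Approximate $f\in\mathcal C(G)$ by a sequence in $\mathcal C_c$. Fatou's lemma gives
$$\int_{\mathcal T_U}\|f\|_\pi^2\,d\nu(\sigma)\le\|\varphi_f\|^2_{L^2(Y)}.$$
By Cauchy–Schwarz, the right side of (b) therefore converges absolutely and is a continuous Hermitian form on $\mathcal C(G)$. It agrees with the left side on the dense subspace $\mathcal C_c$, and hence everywhere. ∎

**Remark.** The decomposition $L^2(Y)\simeq\int^\oplus_{\mathcal T_U}BC(\sigma)\,d\sigma$ of [BP, Theorem 1] follows formally. By (b), the map $\varphi_f\mapsto(\beta\circ\pi(f))_\sigma$ extends to an equivariant isometry into $\int^\oplus BC(\sigma)^\vee d\nu$. It is onto because the fibres are irreducible and pairwise inequivalent, and $\beta\ne0$ on each. Taking contragredients preserves the image of $BC$ and the measure class.
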